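\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hypothesis}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\sfL}{\mathsf L}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\smallskip\noindent$\#$\textit{Step #1: #2.}}
\DeclareMathOperator{\sgn}{sgn}
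\DeclareMathOperator{\Var}{Var}

\title[Unstable pulses and breathing clusters]{Unstable pulses and breathing clusters in self-consistent run and tumble equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the run and tumble equation for bacteria which produce their own chemoattractant and respond to the sign of its variation along their path. The stationary clusters and travelling pulses of this model were expected to be stable. We prove that they are nonlinearly unstable, whatever the strength of the bias, as soon as the velocity density is bounded above and below near the speed of the pulse. Outside one hyperplane of directions, a perturbation of size $\eps$ leaves a fixed neighbourhood of all translates of the pulse in a time of order $\ln\ln(1/\eps)$. For the Poisson coupling and a weak bias, with bounded or unbounded velocities, we also construct clusters which oscillate periodically in time, and we identify their frequency and their exponentially small amplitude.
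\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bacteria such as \textit{E. coli} swim along straight \textit{runs}, interrupted by random changes of direction called \textit{tumbles}. The kinetic description of this motion goes back to Stroock \cite{S74}, Alt \cite{A80} and Othmer, Dunbar and Alt \cite{ODA88}. For a population which depends on one space variable, as in a channel, the density $f(t,x,v)$, $x,v\in\R$, solves
\begin{equation}\label{eq:main}
\partial_tf+v\,\partial_xf=\Q_\Lambda f:=\M(v)\int_\R\Lambda(t,x,v')f(t,x,v')\dd v'-\Lambda(t,x,v)f .
\end{equation}
Here $\M$ is the law of the velocity after a tumble and $\Lambda$ is the tumbling rate. A cell compares concentrations in time along its path, and tumbles less when they increase. The response is very sharp, and in \cite{SCB10,SCB11,C20} it is modelled by
\begin{equation}\label{eq:rate}
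\Lambda=1-\chi_S\sgn(\partial_tS+v\,\partial_xS)-\chi_N\sgn(\partial_tN+v\,\partial_xN),
\end{equation}
with $\chi_S>0$, $\chi_N\ge0$ and $\Lambda_-:=1-\chi_S-\chi_N>0$. The chemoattractant $S$ is emitted by the bacteria and the nutrient $N$ is consumed by them:
\begin{equation}\label{eq:signals}
\tau\,\partial_tS-D_S\,\partial_x^2S+\alpha S=\beta\rho,\qquad \partial_tN-D_N\,\partial_x^2N=-\kappa\rho N,\qquad \rho=\int_\R f\dd v .
\end{equation}
The constants $D_S,D_N,\beta,\kappa$ are positive, $\alpha\ge0$ and $\tau\in\{0,1\}$. When $\chi_N=0$ the nutrient is dropped from the system.

If $\chi_N=0$ and $S$ is frozen with a single maximum at the origin, the rate is $1+\chi_S\sgn(xv)$. The equation is then linear, and its steady state attracts all solutions of the same mass. This state is also a stationary cluster of the coupled system, and in the presence of a nutrient there are travelling pulses. The question behind the linear theory is whether these states remain stable when the signal reacts to the bacteria. We show that they do not. The main ideas are the following.

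\textbf{A logarithmic feedback at the top of the pulse.} Consider a pulse of speed $c$. Let $z$ be the signed distance to the maximum of $S$, let $w=v-c$, and let $\sigma>0$ be the small rate at which this maximum rises. A cell near the top perceives $\sigma-|S''|\,wz$. Hence all cells with $0<wz<\sigma/|S''|$ lower their tumbling rate. The area of this region is of order $\sigma\ln(1/\sigma)$, and not $\sigma$. Most of these cells move almost with the pulse, so each tumble that they miss keeps a source of chemoattractant at the top and increases $\sigma$ by a fixed amount. This suggests that $\sigma'\asymp\sigma\ln(1/|\sigma|)$.

\textbf{An invariant cone in place of a linearisation.} Because of the logarithm there is no linearised operator to study. We compare $\sigma$ with the accumulated change in the number of tumbles, and we show that the two stay comparable. The growth is so fast that the nutrient, the tails and the confinement mechanism are all of lower order. This is why no smallness is needed on any coefficient.

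\textbf{A Hopf bifurcation whose parameter is the amplitude.} For a weak bias $\chi_S=\chi$ and an oscillation of amplitude $\eps$, the gain of the feedback is proportional to $\chi\ln(1/\eps)$. The transfer function of the loop can be computed, and it is real at exactly one positive frequency. A periodic solution appears at this frequency, with the amplitude for which the gain is critical.

\subsection{Summary of previous contributions}

For a prescribed signal, convergence to equilibrium was proved by Calvez, Raoul and Schmeiser \cite{CRS15} in dimension one, by Mischler and Weng \cite{MW17} in any dimension, and by Evans and Yolda\c s \cite{EY23,EY24} for more general rates and kernels. Bouin, Evans and Ziviani \cite{BEZ25} treated the unbounded velocity laws $\M\propto e^{-|v|^\gamma/\gamma}$, for which the steady state has stretched exponential tails. Their paper is our starting point. They develop $\sfL^2$ hypocoercivity with a view to nonlinear and linearised models. The coupled system with $\tau=\chi_N=0$ and $\alpha=1$ is the motivating problem of \cite{MW17}, and a weak coupling is treated in \cite{EY23}.

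The system \eqref{eq:main}--\eqref{eq:signals} was introduced by Saragosti et al.\ \cite{SCB10,SCB11} to describe bands of \textit{E. coli} in micro-channels. Its clusters and pulses were constructed by Calvez \cite{C20}. Calvez and Hoffmann \cite{CH20} proved that the cluster of the macroscopic limit is nonlinearly stable. They put forward, as the next goals, the stability of the kinetic cluster of \cite{C20} and that of the travelling pulses; see also \cite{DCS21}. Stability results for a kinetic model with two velocities are due to Calvez, Favre and Hoffmann \cite{CFH24}. Simulations, which use finitely many velocities, show persistent pulses \cite{CGT18,ACER26}. The feedback described above is absent from all these settings.

The closest instability result that we know is due to Perthame and Yasuda \cite{PY18}. They show that a stiff response can destabilise the \emph{homogeneous} state of a related model, by a mechanism of Turing type. A logarithmically divergent integral which saturates an Osgood bound is also the source of the double exponential growth found by Kiselev and \v Sver\'ak \cite{KS14} for the Euler equation.

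\subsection{Assumptions and main results}

We write $\mathsf a\lesssim\mathsf b$ when $\mathsf a\le C\mathsf b$, and $\mathsf a\asymp\mathsf b$ when the reverse bound also holds. We set $m_k=\int|v|^k\M\dd v$ and $j=\int vf\dd v$.

\begin{hypothesis}\label{hyp}
The function $\M$ is an even probability density, $\M\in\sfL^p$ for some $p>1$, and $m_2<\infty$. Moreover, one of the following holds.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $\alpha>0$ and $\M$ has compact support.
\item $\alpha=\tau=\chi_N=0$.
\end{enumerate}
\end{hypothesis}

Case (A) contains the model of \cite{C20} and, in dimension one, the nonlinear model of \cite{MW17}. Case (B) allows all the velocity laws of \cite{BEZ25}. When $\tau=0$, the equation for $S$ is understood as
\begin{equation}\label{eq:K}
\partial_xS=K*\rho,\qquad \partial_tS=-K*j,\qquad K(x)=-\frac{\beta}{2D_S}\sgn(x)\,e^{-\sqrt{\alpha/D_S}\,|x|}.
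\end{equation}
In case (A), $S$ and $N$ are the bounded solutions of \eqref{eq:signals}.

\begin{dfn}\label{def:pulse}
A \emph{pulse} of speed $c$ is a solution $G(x-ct,v)$, $\bar S(x-ct)$, $\bar N(x-ct)$ of \eqref{eq:main}--\eqref{eq:signals} such that $0\le G\lesssim\M$, $\iint G=1$ and $z\bar S'(z)<0$ for $z\ne0$. In case (B) we require $c=0$. In case (A) we require that $\rho_G=\int G\dd v$ is nondecreasing for $z<0$ and nonincreasing for $z>0$. If $\chi_N>0$, we also require that $\bar N'>0$ and $\bar N\asymp1$.
\end{dfn}

In case (A), Calvez \cite{C20} constructs a pulse of speed $0$ for $\chi_N=0$ and any $\chi_S$. He also constructs a travelling pulse for $\tau=1$ and $\chi_S,\chi_N\in(0,\frac12)$, under three explicit conditions on the coefficients. The monotonicity of $\rho_G$ is the central step of his proof. In case (B), the steady state of \cite{BEZ25} for the sign response is a pulse; see Remark \ref{rem:G}.

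We do not know whether the Cauchy problem has a unique solution, so our result covers all of them, and stiff smooth responses as well. For $\delta\ge0$, a \emph{$\delta$-solution} is a nonnegative solution of \eqref{eq:main} and \eqref{eq:signals}, with $(1+|v|)f\in C([0,\infty);\sfL^1)$, whose rate is $\Lambda=1-\chi_S\zeta_S-\chi_N\zeta_N$. Here $\zeta_S$ is any measurable function with $|\zeta_S|\le1$ and
\[
\zeta_S=\sgn(\partial_tS+v\,\partial_xS)\quad\text{wherever}\quad|\partial_tS+v\,\partial_xS|>\delta,
\]
and similarly for $\zeta_N$. The model itself corresponds to $\delta=0$, and Appendix \ref{app} shows that such solutions exist. We consider the initial data
\begin{equation}\label{eq:data}
f_0=(1+\eps\varphi)G,\qquad S_0=\bar S+\eps s_0\ \ (\text{if }\tau=1),\qquad N_0=\bar N+\eps n_0\ \ (\text{if }\chi_N>0).
\end{equation}
The \emph{direction} $(\varphi,s_0,n_0)$ consists of a continuous function $\varphi(x,v)$ with $|\varphi|\le1$, and of $s_0,n_0\in C^2_c(\R)$ with norm at most $1$ in $W^{2,1}\cap W^{2,\infty}$. The value of $(\partial_t+c\,\partial_x)S$ at $t=x=0$ is $\eps\ell$, where
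\begin{equation}\label{eq:ell}
\ell=\begin{cases}
D_Ss_0''(0)+cs_0'(0)-\alpha s_0(0)+\beta\int(\varphi G)(0,v)\dd v&\text{if }\tau=1,\\[1mm]
\iint(v-c)K(x)\,\varphi G\dd x\dd v&\text{if }\tau=0 .
\end{cases}
\end{equation}
Finally, the distance to the translates of the pulse is
\[
\mathsf d(t)=\inf_{x_0\in\R}\|f(t)-G(\cdot-x_0,\cdot)\|_{\sfL^1(\R^2)} .
\]
Our first main result says that no pulse is orbitally stable.

\begin{thm}\label{thm:instab}
Assume Hypothesis \ref{hyp}. Consider a pulse of speed $c$, and assume that $\M\asymp1$ in a neighbourhood of $v=c$. There are constants $C,\eps_0>0$, depending only on the pulse and on the coefficients, with the following property. For any direction with $\ell\neq0$, any sufficiently small $\eps>0$, any $\delta\in[0,\eps^2]$ and any $\delta$-solution with data \eqref{eq:data}, there is a time $T$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
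\item $C^{-1}\ln\ln(1/\eps)\le T\le C\ln\ln(1/\eps)$ and $\mathsf d(T)\ge\eps_0$;
\item $C^{-1}\eps^{\exp(-t/C)}\le\mathsf d(t)\le C\eps^{\exp(-Ct)}$ for $1\le t\le T$;
\item in case \textup{(A)}, if $\ell>0$, then $\sup S(T,\cdot)\ge\sup\bar S+\eps_0$.
\end{enumerate}
\end{thm}

The assumption on $\M$ holds for the laws of \cite{BEZ25}. It also holds for the projections on a line of the uniform measure on a sphere or a ball in dimension at least two, so planar waves are covered. The function $\varphi$ can be taken smooth, compactly supported and such that $\iint\varphi G=0$. By (ii), the flow is not Lipschitz continuous at the pulse.

Our second result shows that the dynamics need not settle down at all. Define
\begin{equation}\label{eq:H}
q(\xi)=\int_\R\frac{\xi^2v^2}{1+\xi^2v^2}\,\M(v)\dd v,\qquad
H(\lambda)=\frac{\lambda}{2\pi(1+\lambda)}\int_\R\frac{q(\xi)}{\lambda+q(\xi)}\,\frac{\dd\xi}{\xi^2}.
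\end{equation}
By Lemma \ref{lem:H}, there is exactly one $\omega_*>0$ for which $H(i\omega_*)$ is real, and $H(i\omega_*)>0$.

\begin{thm}\label{thm:breather}
Assume Hypothesis \ref{hyp}\textup{(B)}, and that $\M$ is continuous and positive at $0$. For every sufficiently small $\chi=\chi_S>0$, the system \eqref{eq:main}--\eqref{eq:signals} has a nonnegative solution of unit mass which is invariant under $(x,v)\mapsto(-x,-v)$, periodic in time with period $2\pi/\omega_\chi$, and not stationary. As $\chi\to0$,
\[
(\partial_tS)(t/\omega_\chi,0)=\frac\beta{D_S}\,e^{-\Theta_\chi/\chi}\big(\cos t+o(1)\big)\quad\text{in }\sfL^2(0,2\pi),
\]
where
\[
\omega_\chi\to\omega_*,\qquad\Theta_\chi\to\Theta_*:=\frac1{4\M(0)H(i\omega_*)} .
\]
\end{thm}

In particular, in this setting no Lyapunov functional can decrease strictly along all non-stationary solutions, however weak the bias. The oscillation is invisible at every order of an expansion in powers of $\chi$.

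Let us state the limits of these results. The constant $\eps_0$ may be very small. We do not prove that the periodic solutions are stable, nor that a solution which has left the neighbourhood of a pulse never returns to it. Both theorems use the term $\partial_tS$ in \eqref{eq:rate}, the one-dimensional geometry, and the presence of cells with velocities close to $c$.

\subsection{Organisation of the paper}
Section \ref{sec:profile} contains the bounds on the profile of a pulse. In Section \ref{sec:signal} we compute the effect of one missed tumble on the signal, and in Section \ref{sec:cone} we prove Theorem \ref{thm:instab}. Section \ref{sec:periodic} studies \eqref{eq:main} for a given periodic rate, and Section \ref{sec:LS} proves Theorem \ref{thm:breather}. Solutions of the Cauchy problem are constructed in Appendix \ref{app}.

\section{Representation formula and bounds on the profile}\label{sec:profile}

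We start with a bound which holds for any rate.

\begin{lem}\label{lem:Linfty}
Let $f$ solve \eqref{eq:main} with a measurable rate $\Lambda_-\le\Lambda\le2$. If $0\le f_0\le C_0\M$ and $\iint f_0\le2$, then $f\le C\M$ for all times, where $C$ depends only on $C_0$, $\Lambda_-$ and $\M$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:Linfty}]
The supremum $B$ of $\rho$ on a bounded time interval is finite by Gronwall's lemma. On this interval Duhamel's formula gives
\[
f(t,x,v)\le C_0\M(v)+2\M(v)\int_0^te^{-\Lambda_-s}\rho(t-s,x-vs)\dd s .
\]
By H\"older's inequality and the conservation of mass, $\int\M(v)\rho(t-s,x-vs)\dd v\lesssim s^{-1+1/p}B^{1/p}$. Hence $B\le C_0+CB^{1/p}$, with $C$ independent of the interval. This bounds $B$, and then $f/\M$.
\end{proof}

Until the end of Section \ref{sec:cone} we fix a pulse as in Theorem \ref{thm:instab}. We set $z=x-ct$ and $w=v-c$, and $\partial_t$ is taken at fixed $z$. The rate of the pulse is $\Lambda_G=1+\chi_S\sgn(zw)-\chi_N\sgn w$, and
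\[
w\,\partial_zG=\M\theta_G-\Lambda_GG,\qquad\theta_G:=\int\Lambda_GG\dd v\asymp\rho_G .
\]
Integrating in $z$, and then in $v$ instead, we find
\begin{equation}\label{eq:marg}
\int G\dd z\lesssim\M,\qquad\int wG\dd v=0 .
\end{equation}
Indeed the second quantity is constant and integrable in $z$. As in \cite{C20,BEZ25}, we have the representation formula
\begin{equation}\label{eq:rep}
G(z,v)=\M(v)\int_0^\infty e^{-\int_0^s\Lambda_G(z-ws',v)\dd s'}\,\theta_G(z-ws)\dd s .
\end{equation}
The function $G(\cdot,v)$ is Lipschitz for $v\neq c$, so $\rho_G$ is continuous and bounded and $\bar S'$ is Lipschitz.

\begin{lem}\label{lem:profile}
There is $w_0>0$ such that the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $|z|\le1$ we have $|\bar S'(z)|\asymp|z|$, and $G(z,v)\asymp1$ if $|w|\le w_0$.
\item In case \textup{(A)}, $G(z,v)\lesssim\rho_G(z)$ for $|w|\le w_0$, and $\rho_G$ decays exponentially. Moreover $\rho_G\lesssim|\bar S'|$ for $|z|\ge1$, and $\rho_G\lesssim\bar N'$ on $\R$ if $\chi_N>0$.
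\end{enumerate}
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:profile}]
\step{1}{Near the top} Choose $w_0\le1$ such that $\M\asymp1$ for $|w|\le w_0$. Integrate \eqref{eq:rep} in $v$, keeping only $|w|\le w_0$ and $2\le w_0s\le3$. We obtain
\begin{equation}\label{eq:harnack}
\rho_G(z)\gtrsim\int_{z-2}^{z+2}\rho_G .
\end{equation}
Thus $\rho_G>0$ everywhere, and \eqref{eq:rep} gives the lower bound on $G$ in (i). Let $u=-\bar S'$, which is positive on $(0,\infty)$ and vanishes at $0$. In case (B), $u$ is a multiple of $\int_0^z\rho_G$, which proves (i). In case (A),
\begin{equation}\label{eq:u}
-D_Su''-\tau cu'+\alpha u=-\beta\rho_G'\ge0\quad\text{on }(0,\infty)
\end{equation}
in the sense of measures. By the maximum principle, $u$ lies above the solution of the homogeneous equation with the same values at $0$ and $1$. Hence $u\gtrsim z$ on $[0,1]$. Negative values of $z$ are treated in the same way, here and below.

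\step{2}{A Harnack inequality} From now on we are in case (A). Let $|z-z'|\le1$. If $|z'|\ge1$, then $\rho_G\ge\rho_G(z')$ on a unit interval contained in $[z-2,z+2]$, so $\rho_G(z')\lesssim\rho_G(z)$ by \eqref{eq:harnack}. If $|z'|\le1$ the same holds by positivity. By iteration,
\begin{equation}\label{eq:harnack2}
\rho_G(z')\le C^{1+|z-z'|}\rho_G(z)\qquad\forall z,z'\in\R .
\end{equation}
Reducing $w_0$ so that $w_0\ln C\le\Lambda_-/2$, we get $G\lesssim\rho_G$ for $|w|\le w_0$ from \eqref{eq:rep}. For the nutrient, $D_N(e^{cz/D_N}\bar N')'=\kappa e^{cz/D_N}\rho_G\bar N$. Integrating over $[z-1,z]$ and using \eqref{eq:harnack2} gives $\bar N'\gtrsim\rho_G$.

\step{3}{The tails} For $z>0$ the rate $\Lambda_G=\Lambda_+(v)$ does not depend on $z$. Choose $c_+\in\R$ such that $\phi=(w+c_+)/\Lambda_+$ satisfies $\int\phi\M=0$, and let $P=\int w\phi G\dd v$. By \eqref{eq:marg}, $P'=-c_+\rho_G$. Since velocities are bounded, $|P|\lesssim\rho_G$, and so $P(z)=c_+\int_z^\infty\rho_G$. The constant $c_+$ is not zero, since otherwise $P=\int w^2G/\Lambda_+\dd v$ would be positive. Therefore $\int_z^\infty\rho_G\lesssim\rho_G(z)$. By monotonicity there is $d>0$ such that
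\[
\rho_G(z+d)\le\tfrac12\rho_G(z)\qquad\forall z>0,
\]
which gives the exponential decay. For $z\ge1$, consider the Dirichlet Green function of \eqref{eq:u} on $(z-1,z+d+1)$. At the point $z$, and for sources in $[z,z+d]$, it is bounded below independently of $z$. Since $u\ge0$, we conclude that $u(z)\gtrsim\rho_G(z)-\rho_G(z+d)\ge\frac12\rho_G(z)$.
\end{proof}

\section{The signal of a missed tumble}\label{sec:signal}

Let $\cK(t,z,v)$ be the gradient of the signal emitted by one cell which leaves the origin at time $0$ with velocity $v$. If $\tau=0$, this means $\cK(t,z,v)=K(z-wt)$. If $\tau=1$, it means
\[
\cK(t,z,v)=\beta\int_0^t\partial_z\Gamma\big(t',z-w(t-t')\big)\dd t',\qquad
\Gamma(t,z)=\frac{e^{-\alpha t-(z+ct)^2/(4D_St)}}{\sqrt{4\pi D_St}} .
\]
The contribution of this cell to $\partial_tS$ involves $-w\cK$. When a tumble is missed, a cell with law $\M$ is replaced by a cell with velocity $v$. We therefore define
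\begin{equation}\label{eq:R}
\cR(t,z,v)=-w\,\cK(t,z,v)+\int(v'-c)\,\cK(t,z,v')\M(v')\dd v' .
\end{equation}
The next lemma expresses that the feedback is positive.

\begin{lem}\label{lem:kernel}
We have $|\cK|\le\beta/D_S$, and hence $|\cR|\lesssim1+|w|$. Moreover there is $t_1>0$ such that
\[
\cR(t,z,v)\ge\mu:=\frac\beta{4D_S}\int|v'-c|\,\M(v')\dd v'\qquad\text{if}\quad0<t\le t_1,\quad|z|\le t_1t,\quad|w|\le t_1 .
\]
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:kernel}]
We prove the bound on $\cK$ and that, for each $v\ne c$,
\begin{equation}\label{eq:limK}
\cK(t,z,v)\to\frac\beta{2D_S}\sgn w\qquad\text{as }t\to0\text{ and }z/t\to0 .
\end{equation}
The last assertion then follows by dominated convergence. Both facts are clear if $\tau=0$. If $\tau=1$, set $\xi=z-wt$. Then
\[
\cK=-\frac\beta{2D_S}\int_0^te^{-\alpha t'}\Big(\frac\xi{t'}+v\Big)\gamma(t')\dd t',\qquad\gamma(t')=\frac{e^{-(\xi+vt')^2/(4D_St')}}{\sqrt{4\pi D_St'}} .
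\]
For $\xi,v\ne0$, the classical Laplace transforms of the heat kernel give
\[
\int_0^\infty\frac{|\xi|}{t'}\,\gamma\dd t'=\int_0^\infty|v|\,\gamma\dd t'=e^{-(\xi v+|\xi v|)/(2D_S)}\le1 .
\]
The first value is also correct for $v=0$. This proves the bound, even with absolute values under the integral. In the limit \eqref{eq:limK} we have $\xi\sim-wt$, and the term containing $v\gamma$ is $O(\sqrt t)$. In the other term, $\alpha$ and $v$ can be replaced by $0$ at the cost of a factor $1+o(1)$. Since $t/\xi^2\to\infty$, the change of variable $t'=\xi^2t''$ shows that its integral tends to $-\sgn w$.
\end{proof}

Consider now a $\delta$-solution with data \eqref{eq:data}, and set
\[
g=f-G,\quad s=S-\bar S,\quad n=N-\bar N,\quad\sigma=\partial_ts,\quad r=\int g\dd v,\quad J=\int wg\dd v,\quad h=(\partial_t+w\,\partial_z)g .
\]
We use the norm $\|g\|=\iint(1+|w|)|g|\dd z\dd v$. By \eqref{eq:marg}, $\partial_t\rho+\partial_zJ=0$. If $\tau=0$, we have $\partial_zs=K*r$ and $\sigma=-K*J$. If $\tau=1$, we have
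\begin{equation}\label{eq:duh}
\begin{split}
\partial_zs(t)&=\eps\,\Gamma(t)*s_0'+\beta\int_0^t\partial_z\Gamma(t-t')*r(t')\dd t',\\
\sigma(t)&=\eps\,\Gamma(t)*\sigma_0-\beta\int_0^t\partial_z\Gamma(t-t')*J(t')\dd t',
\end{split}
\end{equation}
where $\sigma_0=D_Ss_0''+cs_0'-\alpha s_0+\beta\int\varphi G\dd v$ is continuous, bounded and integrable. The second formula is the time derivative of the equation for $s$. It is justified by mollifying $\rho$ and $J$ in $z$, which preserves the continuity equation. In both cases $\sigma$ is continuous on $[0,\infty)\times\R$, since $J$ is bounded and continuous in time with values in $\sfL^1$.

\begin{lem}\label{lem:sigma}
We have
\begin{equation}\label{eq:sigma}
\sigma(t,z)=\eps\,\sigma^{\rm in}(t,z)-\int_0^t\!\!\iint w\,\cK(t-t',z-z',v)\,h(t',z',v)\dd z'\dd v\dd t',
\end{equation}
where $\sigma^{\rm in}$ depends only on the direction, $|\sigma^{\rm in}|\lesssim1$, and $\sigma^{\rm in}\to\ell$ as $(t,z)\to(0,0)$. Moreover
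\begin{equation}\label{eq:sup}
\|\sigma(t)\|_\infty+\|\partial_zs(t)\|_\infty\lesssim\eps+\int_0^t\|h\|\dd t' .
\end{equation}
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:sigma}]
Insert
\[
g(t,z,v)=\eps(\varphi G)(z-wt,v)+\int_0^th\big(t',z-w(t-t'),v\big)\dd t'
\]
in the formula for $\sigma$, and use Fubini's theorem. This gives \eqref{eq:sigma} with
\[
\sigma^{\rm in}(t,z)=\tau\,\Gamma(t)*\sigma_0(z)-\iint w\,\cK(t,z-z',v)(\varphi G)(z',v)\dd z'\dd v .
\]
If $\tau=1$, the last term is $O(\sqrt t)$, because $\|\cK(t,\cdot,v)\|_{\sfL^1}\lesssim\sqrt t$ and $G\lesssim\M$. The limit is then $\sigma_0(0)=\ell$. If $\tau=0$, the limit is $\ell$ by dominated convergence, since $K$ is odd. The function $\partial_zs$ has the same representation, with $1$ in place of $-w$ and $s_0'$ in place of $\sigma_0$. Since $\cK$ is bounded, \eqref{eq:sup} follows.
\end{proof}

\section{Instability via an invariant cone}\label{sec:cone}

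In this section, implicit constants depend only on the pulse and on the coefficients. The perturbation satisfies
\begin{equation}\label{eq:h}
(\partial_t+w\,\partial_z)g=h=\Q_\Lambda g+b-\M\int b\dd v,\qquad b=(\Lambda_G-\Lambda)G=b_S+b_N,
\end{equation}
where
\[
b_S=\chi_S\big(\zeta_S-\sgn(w\bar S')\big)G,\qquad b_N=\chi_N(\zeta_N-\sgn w)G .
\]
The function $b$ counts the missed tumbles. We measure the size of the perturbation by the increasing function $E$ defined by
\begin{equation}\label{eq:E}
E'=\|b\|+\lambda_0E,\qquad E(0)=\eps,
\end{equation}
where $\lambda_0\ge1$ is fixed in the next lemma. We set $L=\ln(1/E)$.

\subsection{Estimates on the perturbation}

\begin{lem}\label{lem:linear}
If $\lambda_0$ is large enough, then for all $t\ge0$
\[
\|g(t)\|+\|\sigma(t)\|_\infty+\|\partial_zs(t)\|_\infty\lesssim E(t).
\]
In case \textup{(A)}, the norms in $\sfL^1(\R)$ of $\sigma$, $\partial_zs$, $\partial_tn$ and $\partial_zn$ are also $\lesssim E(t)$.
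\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:linear}]
We have $\|h\|\le C_1(\|g\|+\|b\|)$. If $\lambda_0\ge C_1$, Gronwall's lemma gives $\|g\|\lesssim E$, with a constant independent of $\lambda_0$. Then $\|h\|\lesssim E'$, and \eqref{eq:sup} gives the uniform bounds.

In case (A), we use that $E(t')\le e^{-\lambda_0(t-t')}E(t)$ for $t'\le t$. The bounds in $\sfL^1$ on $\sigma$ and $\partial_zs$ follow from $K\in\sfL^1$, or from \eqref{eq:duh} and $\|\partial_z\Gamma(t)\|_{\sfL^1}\lesssim t^{-1/2}$. For the nutrient, $\rho$ is bounded uniformly in time by Lemma \ref{lem:Linfty}. The same is true of $N$ by the maximum principle, and of $\partial_zN$ by Duhamel's formula on time intervals of length one. With $\mathcal A=D_N\partial_z^2+c\,\partial_z$, we have
\begin{equation}\label{eq:n}
(\partial_t-\mathcal A)n=-\kappa(\rho n+r\bar N),\qquad
(\partial_t-\mathcal A)\partial_tn=\kappa\,\partial_z(JN)-\kappa J\,\partial_zN-\kappa\rho\,\partial_tn .
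\end{equation}
The second equation is justified as \eqref{eq:duh}, and $\partial_tn(0)=O(\eps)$ in $\sfL^1\cap\sfL^\infty$. Hence the locally bounded function $y=\|n\|_{\sfL^1}+\|\partial_zn\|_{\sfL^1}+\|\partial_tn\|_{\sfL^1}$ satisfies
\[
y(t)\lesssim\eps+\int_0^t\big(1+(t-t')^{-1/2}\big)(y+E)(t')\dd t' .
\]
Therefore $\sup(y/E)\lesssim1+\lambda_0^{-1/2}\sup(y/E)$ on every bounded time interval. We conclude by taking $\lambda_0$ large.
\end{proof}

We now isolate the main part of $b$. Define
\[
b^{\rm c}=b_S\,\mathbf 1_{\{EL\le|z|\le L^{-3}\}},\qquad a=\iint|b^{\rm c}|\dd z\dd v,\qquad h^{\rm c}=b^{\rm c}-\M\int b^{\rm c}\dd v .
\]

\begin{lem}\label{lem:source}
There is $E_1>0$ such that the following holds whenever $E(t)\le E_1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The function $b^{\rm c}$ is supported in $\{|w|\lesssim1/L\}$, and
\[
a\le E'\lesssim EL,\qquad(E'-a)+\|h-h^{\rm c}\|\lesssim E\ln L .
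\]
\item Let $\varsigma=\pm1$ and $Z>2\delta$. If $\varsigma\sigma(t,z)\ge Z$ for $|z|\le L^{-3}$, then $\varsigma b^{\rm c}\ge0$ and $a\gtrsim ZL$.
\end{enumerate}
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:source}]
The argument of $\zeta_S$ is $\sigma+w(\bar S'+\partial_zs)$. Thus
\begin{equation}\label{eq:support}
b_S(t,z,v)=0\qquad\text{if}\quad|\partial_zs|\le\tfrac12|\bar S'|\quad\text{and}\quad|w|>2\,\frac{|\sigma|+\delta}{|\bar S'|} .
\end{equation}

\step{1}{The region $|z|\le1$} By \eqref{eq:support}, Lemma \ref{lem:profile}(i), Lemma \ref{lem:linear} and $\delta\le E$,
\[
\int(1+|w|)|b_S|\dd v\lesssim\min(1,E/|z|).
\]
The integral of the right-hand side is $O(EL)$ over $\{EL\le|z|\le L^{-3}\}$, and $O(E\ln L)$ over the rest of $[-1,1]$. The statement on the support also follows from \eqref{eq:support}.

\step{2}{The tails and the nutrient} In case (B) we have $|\bar S'|\gtrsim1$ for $|z|\ge1$. There $b_S$ is supported in $\{|w|\lesssim E\}$, and its norm is $O(E)$ by \eqref{eq:marg}. In case (A), \eqref{eq:support} and Lemma \ref{lem:profile}(ii) give, for $|z|\ge1$,
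\[
\int|b_S|\dd v\lesssim\rho_G\min\Big(1,\frac{|\sigma|+|\partial_zs|+\delta}{|\bar S'|}\Big)\lesssim|\sigma|+|\partial_zs|+\min(\rho_G,\delta).
\]
In the same way $\int|b_N|\dd v\lesssim|\partial_tn|+|\partial_zn|+\min(\rho_G,\delta)$ for all $z$. Since $\rho_G$ decays exponentially, $\int\min(\rho_G,\delta)\dd z\lesssim\sqrt\delta\le\eps$. By Lemma \ref{lem:linear}, these contributions are $O(E)$.

We have shown that $\|b-b^{\rm c}\|\lesssim E\ln L$ and $a\lesssim EL$. Moreover $0\le\|b^{\rm c}\|-a\lesssim a/L$. Together with \eqref{eq:h} and \eqref{eq:E}, this proves (i).

\step{3}{The lower bound} Let $EL\le|z|\le L^{-3}$. Then $\partial_zS$ has the sign of $\bar S'$, and $|\partial_zS|\asymp|z|$. If $\varsigma w\bar S'>0$, then $\varsigma(\sigma+w\,\partial_zS)\ge Z>\delta$, and so $b_S=0$. If $\varsigma w\bar S'<0$, then $\varsigma b_S=\chi_S(1+\varsigma\zeta_S)G\ge0$, and this equals $2\chi_SG$ when $|w|\le Z/(2|\partial_zS|)$. As $Z\le\|\sigma\|_\infty\lesssim E$, these velocities satisfy $|w|\le w_0$. By Lemma \ref{lem:profile}(i),
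\[
a\gtrsim Z\int_{EL}^{L^{-3}}\frac{\dd z}z=Z(L-4\ln L)\gtrsim ZL .\qedhere
\]
\end{proof}

\subsection{The cone}

\begin{proof}[\bf Proof of Theorem \ref{thm:instab}]
We choose a small $\eta>0$, and then a small $E_0\le E_1$, both independent of the direction. Implicit constants do not depend on them. We write $o(\cdot)$ for the limit $\eps\to0$, with $\eta$, $E_0$ and the direction fixed, uniformly in time and in the solution. Let $L_0=\ln(1/E_0)$, and define $t_2<T$ by $E(t_2)=2\eps$ and $E(T)=E_0$. These times exist because $E\ge\eps e^{\lambda_0t}$. Set
\[
\varsigma=\sgn\ell,\qquad X=E-\eps,\qquad Z=\tfrac12|\ell|\,\eps+\tfrac12\mu X .
\]
For small $\eps$ we have $Z>2\delta$. We claim that
\begin{equation}\label{eq:cone}
\varsigma\sigma(t,z)>Z(t)\qquad\text{for all }t\in[0,T]\text{ and }|z|\le L(t)^{-3}.
\end{equation}
This holds at $t=0$ by Lemma \ref{lem:sigma}. By continuity, it is enough to assume that the weak inequality holds on $[0,t]$, with $t\le T$, and to prove the strict inequality at time $t$.

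\step{1}{Growth} By Lemma \ref{lem:source}, on $[0,t]$ we have $\varsigma b^{\rm c}\ge0$ and $ZL\lesssim E'\lesssim EL$. Since $Z\ge|\ell|\eps/2$, and $Z\gtrsim E$ after time $t_2$, it follows that
\begin{equation}\label{eq:growth}
\min(t,t_2)\lesssim\frac1{|\ell|\ln(1/\eps)},\qquad E'\asymp EL\quad\text{on }[t_2,t].
\end{equation}
Therefore the integral of $E\ln L$ over $[0,\min(t,t_2)]$ is $o(\eps)$. Its integral over $[t_2,t]$ is $\lesssim X(t)\ln L_0/L_0$. If $E_0$ is small enough, Lemma \ref{lem:source}(i) gives
\begin{equation}\label{eq:errors}
\int_0^ta\dd t'\ge(1-\eta)X(t)-o(\eps),\qquad\int_0^t\|h-h^{\rm c}\|\dd t'\le\eta X(t)+o(\eps).
\end{equation}

\step{2}{The feedback} Let $|z|\le L(t)^{-3}$. By \eqref{eq:sigma}, \eqref{eq:R} and \eqref{eq:errors},
\[
\varsigma\sigma(t,z)\ge\eps\,\varsigma\sigma^{\rm in}(t,z)+\int_0^t\!\!\iint\cR(t-t',z-z',v)\,|b^{\rm c}|(t',z',v)\dd z'\dd v\dd t'-C\eta X(t)-o(\eps).
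\]
On the support of $b^{\rm c}(t')$ we have $|z-z'|\le2L(t)^{-3}$ and $|w|\lesssim1/L_0$, so that $|\cR|\lesssim1$. If $L_0$ is large and $L(t)^{-2}\le t-t'\le t_1$, Lemma \ref{lem:kernel} gives $\cR\ge\mu$ there. We check that the other times contribute little.

For the recent times $t-t'<L(t)^{-2}$, the function $EL$ is increasing, so the integral of $a$ is $\lesssim E(t)/L(t)$. This is $o(\eps)$ if $t\le t_2$, and at most $2X(t)/L_0$ otherwise.

The old times $t-t'>t_1$ occur only if $t>t_1$. In that case $t_2\le t_1/2$ by \eqref{eq:growth}. The integral of $a$ over these times is at most
\[
E(t-t_1/2)\le e^{-L_0t_1/C}E(t)\le\eta X(t).
\]
Altogether, the term containing $\cR$ is at least $(\mu-C\eta)X(t)-o(\eps)$.

It remains to treat $\sigma^{\rm in}$. If $X(t)\ge\eps/\eta$, then $\eps(|\sigma^{\rm in}|+|\ell|)\lesssim\eta X(t)$. Otherwise $t=o(1)$ by \eqref{eq:growth} and $z=o(1)$, so that $\varsigma\sigma^{\rm in}(t,z)=|\ell|+o(1)$. In both cases we arrive at
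\[
\varsigma\sigma(t,z)\ge\big(|\ell|-o(1)\big)\eps+(\mu-C\eta)X(t).
\]
If $C\eta\le\mu/2$ and $\eps$ is small, the right-hand side is larger than $Z(t)$. This proves \eqref{eq:cone}.

\step{3}{Conclusion} Now \eqref{eq:growth} and \eqref{eq:errors} hold up to time $T$. We have $-L'\lesssim L$ on $[0,T]$, $-L'\asymp L$ on $[t_2,T]$, and $t_2=o(1)$. Hence $T\asymp\ln\ln(1/\eps)$ for small $\eps$, and
\[
\eps^{\exp(-t/C)}\le E(t)\le\eps^{\exp(-Ct)}\qquad\text{for }1\le t\le T .
\]
In particular $\eps=o(E(t))$ for these times. We know that $\mathsf d\le\|g\|\lesssim E$. For the converse, let $\psi(v)=\min(|w|,1)$ and $\bar\psi=\int\psi\M\dd v>0$. By the sign and the support of $b^{\rm c}$,
\[
-\varsigma\iint\psi h^{\rm c}\dd z\dd v\ge(\bar\psi-C/L_0)\,a .
\]
Test \eqref{eq:h} against $\psi$ and use \eqref{eq:errors}. If $\eta$ and $E_0$ are small enough, we get for $1\le t\le T$
\[
-\varsigma\iint\psi\,g(t)\dd z\dd v\ge(\bar\psi-C\eta)X(t)-C\eps\ge\tfrac12\bar\psi E(t).
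\]
The integral of $\psi G$ is not changed by a translation in $z$. Thus $\mathsf d(t)\ge\frac12\bar\psi E(t)$, which proves (i) and (ii).

Finally, in case (A) with $\ell>0$, we have $\sigma(t,0)>0$ on $[0,T]$ and $\sigma(t,0)\gtrsim E'/L$ on $[t_2,T]$. Hence $s(T,0)\ge E_0/(CL_0)-C\eps$. Since $\bar S(0)=\sup\bar S$, this proves (iii).
\end{proof}

\section{Periodic states for a prescribed tumbling rate}\label{sec:periodic}

From now on we are in case (B), with $\M\asymp1$ near $0$. We write $\chi=\chi_S$ and
\[
\Lambda_G=1+\chi\sgn(xv),\qquad\cL_0=-v\,\partial_x+\Q_1 .
\]
Since \eqref{eq:rate} is not changed when $S$ is multiplied by a positive constant, we take $\beta=D_S=1$. After rescaling time, we study
\begin{equation}\label{eq:per}
\omega\,\partial_tf+v\,\partial_xf=\Q_\Lambda f\qquad\text{on }\T\times\R^2,\quad\T=\R/2\pi\mathbb Z .
\end{equation}
We denote the time average by $\av f$, and we set $\tilde f=f-\av f$. The norm $\|\cdot\|$ is now that of $\sfL^1(\T\times\R^2)$ with weight $1+|v|$.

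\begin{lem}\label{lem:exist}
Let $\chi\in(0,1)$ and $\omega>0$. Assume that $|\Lambda-1|\le\chi$, and that $\Lambda=\Lambda_G$ when both $|x|\ge1$ and $|v|\ge(1-\chi)m_1/8$. Then \eqref{eq:per} has a unique nonnegative solution of unit mass. It satisfies
\begin{equation}\label{eq:permarg}
\frac{1-\chi}{1+\chi}\,\M\le\int f\dd x\le\frac{1+\chi}{1-\chi}\,\M ,
\end{equation}
as well as $f\le C\M$ and $\iint|x|\av f\le C$, where $C$ depends only on $\chi$ and $\M$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:exist}]
We use a Lyapunov function of the type found in \cite{MW17,EY24,BEZ25}, namely
\[
V=x^2+2xv-\frac{2\chi}{1+\chi}|xv|+\frac{5v^2}{1-\chi}\ge0 .
\]
A direct computation gives
\[
v\,\partial_xV+\Lambda\Big(\int V\M\dd v-V\Big)\le\big[2(1-\Lambda)xv+2\chi|xv|\big]-\chi(1-\chi)m_1|x|-2v^2+C .
\]
The bracket vanishes where $\Lambda=\Lambda_G$. Elsewhere it is at most $4\chi|xv|\le4|v|+\frac12\chi(1-\chi)m_1|x|$. So the left-hand side is at most $C-|x|/C$. Consider the solution on $(0,\infty)$ starting from $\M\mathbf 1_{|x|<1/2}$. Its first moment in $x$ is bounded in time average, and it is bounded by $C\M$ by Lemma \ref{lem:Linfty}. The Ces\`aro means of its translates by multiples of $2\pi$ thus have a weak limit point. This limit is a periodic solution of unit mass with the two stated bounds.

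The function $F=\int f\dd x$ is periodic, and
\[
(1-\chi)\M-(1+\chi)F\le\omega\,\partial_tF\le(1+\chi)\M-(1-\chi)F .
\]
This gives \eqref{eq:permarg}.

Let $g$ be the difference of two solutions of unit mass. Then $(\omega\,\partial_t+v\,\partial_x)|g|\le\Q_\Lambda|g|$. Both sides have zero integral, so equality holds, and $g_+$ and $g_-$ are nonnegative solutions with the same mass. By Duhamel's formula, the spatial density of a nonnegative solution is bounded below by its convolution with a kernel on $\T\times\R$. This kernel is positive everywhere, because $\M>0$ near $0$ and runs can be arbitrarily long. A nonzero nonnegative solution is therefore positive almost everywhere on $\{\M>0\}$. As $g_+g_-=0$, we get $g=0$.
\end{proof}

\begin{remark}\label{rem:G}
For $\Lambda=\Lambda_G$, uniqueness shows that the solution $G$ is independent of time and that $\rho_G$ is even. Then $\bar S'=-\int_0^x\rho_G$ has the sign of $-x$. Hence $G$ is a pulse of speed $0$, for every $\chi\in(0,1)$.
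\end{remark}

We shall use Wiener's lemma in the following form \cite{R62}. Let $k$ be integrable on $\R$ or on $\T\times\R$, and assume that its Fourier transform never takes the value $1$. Then $\delta_0-k$ has a convolution inverse in $\delta_0+\sfL^1$, which depends continuously on $k$.

\begin{lem}\label{lem:osc}
Let $\omega$ range over a compact subset of $(0,\infty)$. Assume that $\av g=0$ and $(\omega\,\partial_t-\cL_0)g=e$. Then
\[
\|g\|\lesssim\|e\|\qquad\text{and}\qquad\|g/\M\|_\infty\lesssim\|e/\M\|_\infty,
\]
provided that the left-hand side is finite.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:osc}]
The operator
\[
\mathsf Te(t,x,v)=\int_0^\infty e^{-s}e(t-\omega s,x-vs,v)\dd s
\]
is the inverse of $\omega\,\partial_t+v\,\partial_x+1$, and it is a contraction for both norms. With $r=\int g\dd v$, we have
\[
g=\mathsf T(e+\M r),\qquad r=k_\omega*r+\int\mathsf Te\dd v .
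\]
Here $k_\omega$ is a probability density on $\T\times\R$, which depends continuously on $\omega$ in $\sfL^1$. Its Fourier transform at $(n,\xi)$ is $\int(1+in\omega+i\xi v)^{-1}\M\dd v$, whose real part is less than $1$ if $n\ne0$. Since $\av r=0$, we may replace $k_\omega$ by $\tilde k_\omega$, whose transform vanishes for $n=0$. Wiener's lemma bounds $r$ in $\sfL^1$ and in $\sfL^\infty$, and the result follows.
\end{proof}

The next lemma describes the solution near the origin when the bias is weak. It does not need any rate of convergence to equilibrium. We set $\rho_0=\chi m_1/(2m_2)$.

\begin{lem}\label{lem:shape}
Let $\omega$ range over a compact subset of $(0,\infty)$. There are numbers $\eta_\chi$, tending to $0$ with $\chi$, such that the following holds for small $\chi$. Assume that $|\Lambda-1|\le\chi$, that $\Lambda$ is invariant under $(x,v)\mapsto(-x,-v)$, and that $\Lambda=\Lambda_G$ when both $|x|\ge\chi$ and $|v|\ge\chi$. Then the solution of Lemma \ref{lem:exist} has the same symmetry, $f\le2\rho_0\M$, and
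\[
|\rho-\rho_0|\le\eta_\chi\rho_0\quad\text{for }|x|\le\chi^{-1/2},\qquad|f-\rho_0\M|\le\eta_\chi\rho_0\M\quad\text{for }|x|,|v|\le1 .
\]
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:shape}]
The symmetry follows from uniqueness. Let $B=\|f/\M\|_\infty<\infty$ and $P=\int v^2\av f\dd v$.

\step{1}{The second moment} The flux $\av j$ is constant and integrable, so it is zero. Hence
\[
P'=-\int v\,\av{(\Lambda-1)f}\dd v,\qquad|P'|\le\chi m_1B .
\]
We integrate from $|x|$ to $\infty$, and use \eqref{eq:permarg} and the symmetry. For $x>0$ we have $v(\Lambda-1)=\chi|v|$, except on the set where $x<\chi$ or $|v|<\chi$. This gives
\begin{equation}\label{eq:P}
\sup P\le\frac{1+\chi}{1-\chi}\,m_2\rho_0,\qquad P(0)\ge\frac{1-\chi}{1+\chi}\,m_2\rho_0-C\chi^2(1+B).
\end{equation}

\step{2}{From $P$ to $f$} We have $(\omega\,\partial_t-\cL_0)f=\Q_{\Lambda-1}f=O(\chi B\M)$. By Lemma \ref{lem:osc}, $\tilde f=O(\chi B\M)$. Solving the averaged equation along characteristics, we find
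\begin{equation}\label{eq:frho}
f(t,x,v)=\M(v)\int_0^\infty e^{-s}\av\rho(x-vs)\dd s+O(\chi B\M).
\end{equation}
It follows that
\[
\av\rho=k_0*\av\rho+O(\chi B),\qquad P=k_2*\av\rho+O(\chi B),
\]
where $k_0,k_2\in\sfL^1(\R)$ and $\hat k_l(\xi)=\int v^l(1+\xi^2v^2)^{-1}\M\dd v$. The function $1-\hat k_0+\hat k_2$ is positive, and equals $m_2$ at $0$. By Wiener's lemma there is a finite measure $\nu$, with integral $1/m_2$, such that $\av\rho=\nu*P+O(\chi B)$. Moreover
\[
|\nu*P-P/m_2|\le B\int\min(\chi m_1|y|,m_2)\dd|\nu|(y)=o(1)B .
\]
Thus $\av\rho=P/m_2+o(1)B$ uniformly on $\R$.

By \eqref{eq:frho} and \eqref{eq:P}, $B\le(1+o(1))\rho_0+o(1)B$, so $B\le(1+o(1))\rho_0$. Using \eqref{eq:P} again, with the bound on $P'$, we get $\av\rho=(1+o(1))\rho_0$ for $|x|\le\chi^{-1/2}$. The two estimates follow from $\tilde f=O(\chi B\M)$ and \eqref{eq:frho}.
\end{proof}

\section{Breathing clusters via a Lyapunov--Schmidt reduction}\label{sec:LS}

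We now assume that $\M$ is continuous and positive at $0$.

\subsection{The transfer function}

We write $\bar\phi=\int\phi\M\dd v$, so that $\cL_0^*\phi=v\,\partial_x\phi+\bar\phi-\phi$.

\begin{lem}\label{lem:H}
Let $H$ be defined by \eqref{eq:H}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For real $\omega\ne0$ we have $|H(i\omega)|\le m_1/(2|\omega|)$ and $\operatorname{Re}H(i\omega)>0$. On $(0,\infty)$ the function $\operatorname{Im}H(i\omega)$ has exactly one zero $\omega_*$. This zero is simple and lies in $(0,1)$.
\item For $\lambda\in i\R\setminus\{0\}$, the equation $(\lambda-\cL_0^*)\phi=-\frac12v\sgn x$ has a solution such that $|\phi|\lesssim1+|v|$ and $\phi(x,v)-\bar\phi(x)\to H(\lambda)$ as $(x,v)\to0$. Both properties are locally uniform in $\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:H}]
\step{1}{Proof of \textup{(i)}} For $\xi\ne0$ we have $0<q<1$, and $\int q\,\xi^{-2}\dd\xi=\pi m_1$. This gives the bound on $|H|$, and shows that $H$ is holomorphic outside $[-1,0]$. Moreover
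\[
H(i\omega)=\frac\omega{2\pi(1+\omega^2)}\int\frac{\omega(1+q)-i(\omega^2-q)}{\omega^2+q^2}\,\frac{q\dd\xi}{\xi^2}.
\]
The real part is positive. The imaginary part vanishes with
\[
I(\omega)=\int\Big(1-\frac{q(1+q)}{\omega^2+q^2}\Big)\frac{q\dd\xi}{\xi^2}.
\]
We have $I'>0$ on $(0,\infty)$ and $I(1)>0$. By monotone convergence, $I\to-\infty$ as $\omega\to0$.

\step{2}{Proof of \textup{(ii)}} Let $\operatorname{Re}\lambda\ge0$, $\lambda\ne0$, and $\lambda'=1+\lambda$. The equation is solved by
\begin{equation}\label{eq:phi}
\phi(x,v)=\int_0^\infty e^{-\lambda's}\Big[\bar\phi(x+vs)-\tfrac12v\sgn(x+vs)\Big]\dd s,
\end{equation}
provided that $\bar\phi=k*\bar\phi-W$. Here $k\in\sfL^1(\R)$ and
\[
\hat k(\xi)=\int\frac{\M(v)\dd v}{\lambda'+i\xi v},\qquad W(x)=\frac1{\lambda'}\int_0^\infty v\,e^{-\lambda'|x|/v}\M(v)\dd v .
\]
Since $\operatorname{Re}\hat k<1$, Wiener's lemma gives a solution $\bar\phi$ which, like $W$, is integrable, bounded and uniformly continuous. By \eqref{eq:phi}, $|\phi|\lesssim1+|v|$, and $\phi-\bar\phi\to-\lambda\bar\phi(0)/\lambda'$ as $(x,v)\to0$. All these facts are locally uniform in $\lambda$. The function $\bar\phi(0)$ is continuous in $\lambda$, and holomorphic for $\operatorname{Re}\lambda>0$.

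For real $\lambda>0$ we compute
\[
\hat W(\xi)=\frac{q(\xi/\lambda')}{\xi^2},\qquad1-\hat k(\xi)=\frac{\lambda+q(\xi/\lambda')}{\lambda'} .
\]
Fourier inversion and the change of variable $\xi\to\lambda'\xi$ give $-\lambda\bar\phi(0)/\lambda'=H(\lambda)$. This identity extends to the other values of $\lambda$ by analytic continuation and continuity.
\end{proof}

Set $\Psi(\omega,\Theta)=4\M(0)\,\Theta H(i\omega)$. Then $\Psi(\omega_*,\Theta_*)=1$, and by Lemma \ref{lem:H}(i) the differential of $\Psi\colon\R^2\to\mathbb C$ is invertible at this point. We fix a small closed disc $\mathcal D$, centred at $(\omega_*,\Theta_*)$, which $\Psi$ maps homeomorphically onto a neighbourhood of $1$. We take it so small that $\Theta>0$ and $2\omega>\omega_*$ on $\mathcal D$.

Let $\mathsf H$ be the Fourier multiplier $\Psi(n\omega,\Theta)$, acting on functions on $\T$ with zero mean. It maps real functions to real functions, and $\sfL^2$ to $H^1$. For $|n|\ge2$ the number $\Psi(n\omega,\Theta)$ is not real, and it tends to $0$ as $|n|\to\infty$. So the multiplier $\mathsf B$, equal to $(1-\Psi(n\omega,\Theta))^{-1}$ for $|n|\ge2$ and to $0$ for $|n|\le1$, is bounded on $\sfL^2$. If $\Pi$ is the projection on the modes $|n|\ge2$, then $\mathsf B=\Pi+\mathsf H\mathsf B$. All these bounds are uniform on $\mathcal D$.

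\subsection{The feedback loop}

We look for a solution with $\partial_xS=-u$ and $\partial_tS=\eps y$, where $\eps=e^{-\Theta/\chi}$. Let $\eta_\chi$ be given by Lemma \ref{lem:shape} for the frequencies in $\mathcal D$, and let $R\ge4$ be a constant to be fixed later.

Let $\mathcal U$ be the set of functions $u$ on $\T\times\R$ which are odd in $x$, $1$-Lipschitz in each variable, and such that
\[
|u-\rho_0x|\le\eta_\chi\rho_0|x|\quad\text{for }|x|\le\chi^{-1/2},\qquad\tfrac12\rho_0\chi^{-1/2}\le u\le1\quad\text{for }x\ge\chi^{-1/2}.
\]
Let $\mathcal Y$ be the set of real functions $y$ on $\T\times\R$ which are even in $x$, with $\av y=0$, and such that for all $x,x'$
\[
\Var y(\cdot,x)\le R,\qquad\|y(\cdot,x)-y(\cdot,x')\|_{\sfL^1(\T)}\le R|x-x'| .
\]
Here $\Var$ is the total variation on $\T$, so that $|y|\le R$. We also require that $y_0:=y(\cdot,0)$ satisfies $\hat y_0(1)=\frac12$ and $\|y_0-\cos\|_{\sfL^2}\le1$. For small $\chi$ these sets are nonempty and convex. By the theorems of Ascoli and Helly, they are compact in $C_{\rm loc}(\T\times\R)$ and in $C_{\rm loc}(\R;\sfL^1(\T))$ respectively.

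Given $(\omega,\Theta,u,y)\in\mathcal D\times\mathcal U\times\mathcal Y$, we set
\[
\Lambda=1-\chi\sgn(\eps y-vu).
\]
This rate differs from $\Lambda_G$ only where $|vu|\le R\eps$. Since $\eps$ is exponentially small, Lemma \ref{lem:shape} applies for small $\chi$. Let $f$ be the corresponding solution of \eqref{eq:per}, and define
\[
U(t,x)=\int_0^x\rho(t,x')\dd x',\qquad Y(t,x)=\frac1{2\eps}\iint v\sgn(x-x')\,\tilde f(t,x',v)\dd x'\dd v,\qquad Y_0=Y(\cdot,0).
\]
Since $\av j=0$, we can replace $\tilde f$ by $f$ in the definition of $Y$. By \eqref{eq:K} and the symmetry of $f$, we obtain a solution of the nonlinear system as soon as $U=u$ and $Y=y$.

\begin{lem}\label{lem:loop}
There is a constant $C_0$, independent of $R$, such that for $\chi$ small enough depending on $R$,
\begin{equation}\label{eq:Y}
\Var Y(\cdot,x)\le C_0,\qquad\|Y(\cdot,x)-Y(\cdot,x')\|_{\sfL^1(\T)}\le C_0|x-x'| .
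\end{equation}
Moreover $\cE:=Y_0-\mathsf Hy_0$ tends to $0$ in $\sfL^2(\T)$ as $\chi\to0$, uniformly on $\mathcal D\times\mathcal U\times\mathcal Y$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:loop}]
In this proof, the terms $o(1)$ and the constants $C_R$ may depend on $R$, but the other constants do not.

\step{1}{The missed tumbles} Let $b=(\Lambda_G-\Lambda)f$. Almost everywhere,
\[
b=2\chi\sgn(y)\,f\,\mathbf 1_{\{0<\sgn(y)\,vu<\eps|y|\}} .
\]
Let $b^{\rm c}$ be its restriction to $\eps\chi^{-2}\le|x|\le\chi$. On the support of $b^{\rm c}$ we have $|v|\le C_R\chi$. By Lemma \ref{lem:shape}, $f=(1+o(1))\rho_0\M(0)$ there, and $|u|=(1+o(1))\rho_0|x|$. Hence, for these values of $x$,
\[
\int b^{\rm c}\dd v=(1+o(1))\,2\chi\M(0)\,\frac{\eps y(t,x)}{|x|},
\]
and the same holds for $|b^{\rm c}|$ with $|y|$. The integral of $\chi/|x|$ over this range is $2\Theta+o(1)$. Using the Lipschitz bound on $y$, we get in $\sfL^1(\T)$
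\begin{equation}\label{eq:bc}
\iint b^{\rm c}\dd x\dd v=\eps\big(4\M(0)\Theta\,y_0+o(1)\big),\qquad\text{and also}\qquad\|b^{\rm c}\|\lesssim\eps .
\end{equation}
The rest of $b$ is negligible. For $|x|\le\chi^{-1/2}$, the bound $f\le2\rho_0\M$ gives
\[
\int(1+|v|)|b|\dd v\le C_R\chi\min(\rho_0,\eps/|x|).
\]
Outside the range of $b^{\rm c}$, this contributes at most $C_R\eps\chi\ln(1/\chi)$. For $|x|\ge\chi^{-1/2}$, the function $b$ is supported in $|v|\le C_R\eps\chi^{-1/2}$, and by \eqref{eq:permarg} it contributes at most $C_R\eps\chi^{1/2}$. Thus
\begin{equation}\label{eq:brest}
\|b-b^{\rm c}\|=o(\eps).
\end{equation}

\step{2}{Regularity of $Y$} Since $\Lambda_G$ does not depend on time,
\begin{equation}\label{eq:ftilde}
(\omega\,\partial_t-\cL_0)\tilde f=\Q_{\Lambda_G-1}\tilde f+\tilde b-\M\int\tilde b\dd v .
\end{equation}
The first term on the right has norm $O(\chi\|\tilde f\|)$. By Lemma \ref{lem:osc} and Step 1, $\|\tilde f\|\lesssim\eps$. Therefore $h:=(\omega\,\partial_t+v\,\partial_x+1)\tilde f$ satisfies $\|h\|\lesssim\eps$. In the formula $\tilde f=\mathsf Th$, we integrate in $t$ and take $x-vs$ as a new variable. This gives
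\[
\sup_x\int_\T\!\int|v|(1+|v|)\,|\tilde f(t,x,v)|\dd v\dd t\le\|h\|\lesssim\eps .
\]
Now $\eps\,\partial_xY=\int v\tilde f\dd v$, and
\[
\eps\omega\,\partial_tY=\frac12\iint v\sgn(x-x')(h-\tilde f)(t,x',v)\dd x'\dd v-\int v^2\tilde f(t,x,v)\dd v .
\]
These identities prove \eqref{eq:Y} for almost every $x$ and $x'$, and then for all of them by continuity and lower semicontinuity.

\step{3}{Fourier coefficients} Fix $n\ne0$, and let $\phi$ be given by Lemma \ref{lem:H}(ii) for $\lambda=in\omega$. We test the $n$-th Fourier coefficient in time of \eqref{eq:ftilde} against $\phi$, and find
\[
\eps\,\hat Y_0(n)=\iint(\phi-\bar\phi)\,\hat b(n)\dd x\dd v+O(\chi\eps).
\]
The support of $b^{\rm c}$ shrinks to $(x,v)=0$. By \eqref{eq:bc} and \eqref{eq:brest}, $\hat Y_0(n)=\Psi(n\omega,\Theta)\,\hat y_0(n)+o(1)$. So each Fourier coefficient of $\cE$ tends to $0$. Finally $\av\cE=0$ and
\begin{equation}\label{eq:VarE}
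\Var\cE\le C_0+C\|y_0\|_{\sfL^2}\lesssim1 ,
\end{equation}
so that $|\hat\cE(n)|\lesssim1/|n|$. Hence $\cE\to0$ in $\sfL^2(\T)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:breather}]
As in the classical proof of Hopf's theorem, we solve the modes $|n|\ge2$ by inverting the linear part, and we use $(\omega,\Theta)$ to solve the first mode. Consider the map which sends $(\omega,\Theta,u,y)$ to $(\omega',\Theta',U,y')$, where
\[
(\omega',\Theta')=\Psi^{-1}\big(1-2\hat\cE(1)\big),\qquad y'(t,x)=\cos t+(\mathsf B\cE)(t)+Y(t,x)-Y_0(t).
\]

\step{1}{Invariance} By Lemma \ref{lem:loop}, $(\omega',\Theta')\in\mathcal D$ for small $\chi$. By Lemma \ref{lem:shape}, and since $\partial_xU=\rho\geq0$ and $\omega\,\partial_tU=-j$ are $O(\chi)$, we have $U\in\mathcal U$. The function $y'$ is even in $x$ and has zero time average. Its trace $y_0'=\cos+\mathsf B\cE$ has first coefficient $\frac12$ and tends to $\cos$ in $\sfL^2$. Since $\mathsf B\cE=\Pi\cE+\mathsf H\mathsf B\cE$, the bounds \eqref{eq:Y} and \eqref{eq:VarE} control the variation and the Lipschitz constant of $y'$ by a constant independent of $R$. We fix $R$ larger than this constant. Then, for small $\chi$, the map sends $\mathcal D\times\mathcal U\times\mathcal Y$ into itself.

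\step{2}{Continuity} Fix $\chi$, and take a convergent sequence of arguments. In the limit $u\ne0$ for $x\ne0$, so $\eps y-vu\ne0$ almost everywhere, and the rates converge locally in measure. By the bounds of Lemma \ref{lem:exist}, the solutions are weakly relatively compact in $\sfL^1$ with weight $1+|v|$. Any limit point solves the limit equation and has unit mass. By uniqueness, the whole sequence converges weakly. Hence $U$ and $Y$ converge in the sense of distributions. By compactness and \eqref{eq:Y}, they converge in the topologies of $\mathcal U$ and $\mathcal Y$, and $\cE$ converges in $\sfL^2$. So the map is continuous.

\step{3}{Conclusion} The Schauder--Tychonoff theorem gives a fixed point. There $U=u$ and $y-y_0=Y-Y_0$. For $|n|\ge2$, the equation $y_0=\cos+\mathsf B\cE$ reads
\[
\big(1-\Psi(n\omega,\Theta)\big)\hat y_0(n)=\hat Y_0(n)-\Psi(n\omega,\Theta)\,\hat y_0(n),
\]
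that is $\hat y_0(n)=\hat Y_0(n)$. The equation $\Psi(\omega,\Theta)=1-2\hat\cE(1)$ reads $\hat Y_0(1)=\frac12=\hat y_0(1)$. Both functions are real with zero mean, so $Y=y$. Hence $f(\omega t,x,v)$ solves the nonlinear system.

Since $\cE\to0$, we have $(\omega,\Theta)\to(\omega_*,\Theta_*)$ and $y_0\to\cos$ in $\sfL^2$ as $\chi\to0$. In particular $\partial_tS$ is not zero, and the solution is not stationary.
\end{proof}

\appendix

\section{Existence of solutions}\label{app}

\begin{prop}\label{prop:cauchy}
Assume Hypothesis \ref{hyp}. For small $\eps$, there is a global $0$-solution with data \eqref{eq:data}.
\end{prop}

\begin{proof}[\bf Proof of Proposition \ref{prop:cauchy}]
For $k\ge1$, set $\zeta_S^k=0$ for $t\le1/k$. For later times, let $\zeta_S^k$ be the sign of $\partial_tS^k+v\,\partial_xS^k$ evaluated at time $t-1/k$. Define $\zeta_N^k$ in the same way. The resulting system is solved step by step, as a succession of linear equations.

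By Lemma \ref{lem:Linfty}, $0\le f^k\lesssim\M$. Moreover $f^k$ is bounded above by the solution of $\partial_tF+v\,\partial_xF=2\M\int F\dd v$ with the same initial datum, which is integrable with weight $1+|v|$. The equation gives equicontinuity in time in the sense of distributions. So, along a subsequence, $f^k(t)$ converges weakly in this weighted space to some $f(t)$, for every $t$.

The functions $\rho^k$, $j^k$ and $\int v^2f^k\dd v$ are uniformly bounded. We use \eqref{eq:K} and the equations for $\rho^k$ and $j^k$ if $\tau=0$, and \eqref{eq:duh} if $\tau=1$. For the nutrient we use \eqref{eq:n}. They show that the first derivatives of $S^k$ and $N^k$, as well as $N^k$, are locally bounded and equicontinuous on $(0,\infty)\times\R$. Along a further subsequence they converge locally uniformly, and the limits solve \eqref{eq:signals} with density $\rho$.

Since $|\zeta_S^kf^k|\le f^k$, a weak limit of $\zeta_S^kf^k$ has the form $\zeta_Sf$ with $|\zeta_S|\le1$. Near a point where $\partial_tS+v\,\partial_xS\ne0$, the function $\zeta_S^k$ is equal to the sign of this quantity for large $k$. So we may take $\zeta_S$ equal to this sign there. The same applies to $\zeta_N$. Thus $f$ solves \eqref{eq:main} with an admissible rate. Its continuity in time follows from Duhamel's formula.
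\end{proof}

\end{document}
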